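# Exact Israel–Stewart cosmologies with two components, and the complete list of solvable cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the flat Friedmann equations for viscous dust, described by the full Israel–Stewart theory with $\xi\propto\rho^{1/2}$, together with separately conserved inviscid dust such as baryons. The solution holds for all parameters and initial data. It contains a universe that starts as Einstein–de Sitter, passes monotonically to acceleration, and has positive entropy production at all times. We also give an elementary particular solution with a cosmological constant. We then determine all cases that can be integrated by quadratures and second-order linear equations. With a second barotropic component, only the dust–dust model can. With one component and $\xi\propto\rho^s$, only $s=1/2$ and two exceptional cases can.

## I. Introduction

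Expanding dark matter with bulk viscosity has negative pressure, and so could accelerate the universe without a cosmological constant. The standard causal description of this effect is the Israel–Stewart (IS) theory [1,2]. We use the constitutive relations of Cruz, González and Palma [3],

$$p=(\gamma-1)\rho,\qquad \xi=\xi_0\rho^{s},\qquad \tau=\frac{\xi}{c_b^2\gamma\rho},\qquad T=T_0\rho^{(\gamma-1)/\gamma}.\tag{1}$$

Here $\xi_0>0$, $1\le\gamma<2$, and $c_b^2=\epsilon(2-\gamma)$ with $0<\epsilon\le1$.

The general solutions known to us all describe a single fluid. For $s=1/2$ the equations were integrated by Chimento and Jakubi [4], for dust in [5], and for the relations (1) in [3]. For a stiff fluid with $\tau=\xi/\rho$, the case $s=1/4$ is solved by Bessel functions [6,7] and the case $s=1$ by quadratures [8]. Particular solutions for other exponents appear in [7]. Models with further components have been studied through fixed points, de Sitter solutions and numerical fits [9,10]. Ref. [3] also found that its solutions with a transition to acceleration have negative entropy production at early times.

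In Secs. III and IV we obtain exact solutions with a second component. The rest of the paper decides when a general solution of this kind exists.

The field equations reduce to a planar polynomial system. We call the model *solvable* if this system has a nonconstant first integral built from rational functions in finitely many steps, each adjoining an algebraic function, a primitive, the exponential of a primitive, or a solution of a Riccati equation. This allows elementary functions, quadratures, and Bessel, hypergeometric and Heun functions.

**Theorem 1.** *Let $s=1/2$, and add a component $\rho_2=\rho_{2,0}a^{-3\gamma_2}$ with $\rho_{2,0}\ne0$ and any real $\gamma_2$. The model is solvable if and only if $\gamma=\gamma_2=1$.*

**Theorem 2.** *The flat one-component model is solvable if and only if either $s=1/2$, or $c_b^2=1/2$ and $\gamma(1-2s)\in\{1,-2\}$.*

Theorem 1 covers a cosmological constant, spatial curvature and radiation ($\gamma_2=0,\,2/3,\,4/3$). The solvable cases in Theorem 2 reduce to the equations solved in [3–8]. Its new content is that there are no others.

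## II. Israel–Stewart formalism

With $8\pi G=c=1$, the equations are

$$3H^2=\rho+\rho_2,\qquad \dot\rho=-3H(\gamma\rho+\Pi),$$

$$\tau\dot\Pi+\Pi=-3\xi H-\frac{\tau\Pi}{2}\Big(3H+\frac{\dot\tau}{\tau}-\frac{\dot\xi}{\xi}-\frac{\dot T}{T}\Big).\tag{2}$$

By (1), the last bracket equals $3H-(2-1/\gamma)\dot\rho/\rho$. Define

$$u=\frac{\Pi}{\gamma\rho},\qquad b=\sqrt2\,c_b,\qquad r=\frac{2}{3H\tau},\qquad N=\tfrac32\ln a .$$

Then (2) becomes

$$\frac{du}{dN}=u^2-b^2-ru,\qquad \frac{d\ln\rho}{dN}=-2\gamma(1+u).\tag{3}$$

For one component, $r\propto\rho^{1/2-s}$, so

$$\frac{dr}{dN}=-m(1+u)r,\qquad \frac{du}{dN}=u^2-b^2-ru,\qquad m=\gamma(1-2s).\tag{4}$$

For two components and $s=1/2$, put

$$y=\sqrt{3H^2/\rho},\qquad k=\frac{\gamma b^2}{\sqrt3\,\xi_0},\qquad \nu=1-\frac{\gamma_2}{\gamma},\qquad d\eta=\frac{dN}{y}=\frac{\sqrt{3\rho}}{2}\,dt .$$

Since $r=k/y$ and $y^2-1=\rho_2/\rho$, we obtain

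$$y_\eta=\gamma(u+\nu)(y^2-1),\qquad u_\eta=y(u^2-b^2)-ku .\tag{5}$$

Equations (4) and (5) are the planar systems meant in the theorems. We write

$$A=u^2-ku-b^2,\quad B=u^2+ku-b^2,\quad D=\sqrt{k^2+4b^2},\quad u_\pm=\tfrac12(k\pm D),$$

so that $u_\pm$ are the roots of $A$. For $\gamma=1$ and $z=(y-1)/(y+1)$, Eq. (5) gives

$$\frac{dz}{du}=\frac{2(u+\nu)\,z(1-z)}{A+zB}.\tag{6}$$

As in [3], the entropy production is $nT\dot S=-3H\Pi$, where $n$ is the particle density.

## III. A solution with a de Sitter future

Take $\gamma=1$ and $\rho_2=\Lambda>0$, so that $\nu=1$. Choose

$$b=\sqrt2-1,\quad k=2b=1-b^2,\qquad\text{that is,}\qquad \epsilon=\tfrac32-\sqrt2,\quad \xi_0=\frac{\sqrt2-1}{2\sqrt3}.$$

Then $A=(u-1)(u+b^2)$ and $B=(u+1)(u-b^2)$. For $z=A/(u-b^2)^2$ we find

$$1-z=\frac{(1-3b^2)(u+b)}{(u-b^2)^2},\qquad A+zB=\frac{2A(u+b)}{u-b^2}.$$

Both sides of (6), divided by $z$, now equal $(1-3b^2)(u+1)/[A(u-b^2)]$, so this $z$ is a solution. From $\rho=\Lambda(1-z)^2/(4z)$ and (3),

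$$\rho=\frac{(3\sqrt2-4)^2\Lambda\,(u+b)^2}{(u-1)(u+b^2)(u-b^2)^2},\qquad a^3\propto(1-u)^{1/2}(-u-b^2)^{(1+\sqrt2)/2}\left[\frac{\sqrt{b^2-u}}{u+b}\right]^{2+\sqrt2}.\tag{7}$$

As $u$ decreases from $-b^2$ to $-b$, the scale factor grows from $0$ to $\infty$. The deceleration parameter $q$ goes from $3\sqrt2-4>0$ to $-1$. The entropy production is always positive, because $u<0$.

## IV. The general solution for viscous and inviscid dust

Let $\gamma=\gamma_2=1$, with $\epsilon$ and $\xi_0$ arbitrary. Set

$$X=\sqrt3\,Ha^{3/2},\qquad Y=\sqrt\rho\,a^{3/2},\qquad X^2-Y^2=\rho_{2,0},\qquad y=X/Y .$$

Equation (3) gives $Y_\eta=-uX$, and hence $X_\eta=-uY$. Differentiating again and using (5), the terms in $u^2$ cancel:

$$X_{\eta\eta}+kX_\eta-b^2X=0 .\tag{8}$$

The general solution is therefore

$$X=C_+e^{-u_+\eta}+C_-e^{-u_-\eta},\qquad Y=\sqrt{X^2-\rho_{2,0}},$$

$$\ln a=\frac23\int\frac XY\,d\eta,\qquad t=\frac2{\sqrt3}\int\frac{a^{3/2}}{Y}\,d\eta,$$

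$$H=\frac{X}{\sqrt3\,a^{3/2}},\qquad \rho=\frac{Y^2}{a^3},\qquad \Pi=-\frac{X_\eta Y}{a^3}.\tag{9}$$

Eliminating $\eta$ gives the first integral

$$(u-u_+y)^{u_+}(u-u_-y)^{-u_-}(y^2-1)^{-D/2}.$$

This proves the "if" part of Theorem 1. For $\rho_{2,0}=0$ we have $\eta=N$, and $H$ is a combination of the powers $a^{-3(1+u_\pm)/2}$. That is the dust solution of [3].

### A. Behavior of the scale factor

The deceleration parameter is

$$q=\frac12-\frac32\,\frac{X_\eta}{X}\,\frac YX .\tag{10}$$

Let $H_0$, $q_0$ and the inviscid fraction $\Omega_2$ be given at $a=1$, $\eta=0$. Then

$$C_\pm=\mp\frac{\sqrt3H_0}{D}\left(u_\mp+\frac{1-2q_0}{3\sqrt{1-\Omega_2}}\right).$$

If $C_->0$, then $q\to(1+3u_-)/2$ as $\eta\to\infty$. This limit is negative exactly when $b^2>1/9+k/3$, that is,

$$\epsilon>\frac1{18},\qquad \xi_0>\frac{2\sqrt3\,\epsilon}{18\epsilon-1}.\tag{11}$$

So the inviscid dust leaves the late-time criterion of [3] unchanged.

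### B. Thermodynamic properties

The inviscid dust does change the early evolution. For $\rho_{2,0}>0$ consider the solution

$$X=\frac{\sqrt{\rho_{2,0}}}{D}\left(u_+e^{-u_-\eta}-u_-e^{-u_+\eta}\right),\qquad \eta>0 .\tag{12}$$

Near $\eta=0$ we have $Y/X\simeq b\eta$, so $a\propto\eta^{2/(3b)}\to0$ and $\rho/\rho_2\propto a^{3b}$. The universe starts as Einstein–de Sitter.

By (8), $\lambda=X_\eta/X$ obeys $\lambda_\eta=b^2-k\lambda-\lambda^2$ with $\lambda(0)=0$. It therefore increases strictly from $0$ to $-u_-$. Also $Y/X$ increases from $0$ to $1$. By (10), $q$ decreases strictly from $1/2$ to $(1+3u_-)/2$, and by (9), $\Pi<0$ throughout.

Under (11), this solution has exactly one transition to acceleration and positive entropy production at all times.

## V. Mathematical properties of solvable equations

We use the following result of Casale [11], which extends Singer's theorem [12], in the form given by Chèze and Combot [13, Proposition 14]. *If a rational equation $dz/dx=F(x,z)$ is solvable, it has a first integral $I$ whose Schwarzian derivative $G$ with respect to $z$ is a rational function of $(x,z)$.*

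Differentiating $I_x+FI_z=0$ three times in $z$ gives

$$G_x+FG_z+2F_zG+F_{zzz}=0 .\tag{13}$$

Solvability does not depend on the rational coordinates, so we may use (13) in any of them.

Our first test follows the known idea of looking for obstructions in the variational equations along an invariant curve; see, for example, [14]. Suppose that $F=\sum_{j\ge1}f_j(x)z^j$, and put

$$E=\exp\int f_1\,dx,\qquad \omega_j=f_jE^{j-1}.$$

Call an element of $E^j\mathbb C(x)$ *exact* if it is the derivative of an element of $E^j\mathbb C(x)$. An exact element has zero residue at any point, including infinity, where it is meromorphic.

**Lemma 1.** *Suppose the equation is solvable and $\omega_2$ is not exact.*

*(i) $\omega_3+c\,\omega_2$ is exact for some constant $c$, and $c=0$ unless $E$ is rational.*

*(ii) If $E^2$ is not rational and $W\in E^2\mathbb C(x)$ is the primitive of $\omega_3$, then $\omega_2W-\omega_4$ is exact.*

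*Proof.* Write $G=\sum_{n\ge n_0}g_nE^{-n-2}z^n$, with $g_n\in E^{n+2}\mathbb C(x)$ and $n_0$ the lowest order present. Equation (13) gives

$$g_n'+\sum_{j\ge2}(n+j+1)\,\omega_j\,g_{n-j+1}+(n+1)(n+2)(n+3)\,\omega_{n+3}=0,$$

where the last term occurs only for $n\ge0$. If $n_0<0$, then $g_{n_0}$ is a nonzero constant, so $E^{n_0+2}$ is rational. There are four cases.

- If $n_0\le-2$ and $n_0\ne-4$, then $g_{n_0+1}'=-(n_0+4)g_{n_0}\omega_2$. This would make $\omega_2$ exact.
- If $n_0=-4$, then $E^2$ is rational and $g_{-3}$ is constant, hence zero unless $E$ is rational. The next equation is $g_{-2}'=-g_{-3}\omega_2-2g_{-4}\omega_3$.
- If $n_0=-1$, then $E$ is rational and $g_0'=-3g_{-1}\omega_2-6\omega_3$.
- Otherwise $g_0'=-6\omega_3$ and $g_1'=-4\omega_2g_0-24\omega_4$.

This proves (i). If $E^2$ is not rational, only the last case occurs and $g_0=-6W$, which proves (ii). ∎

**Lemma 2.** *Suppose $dv/dx=\phi_{-1}/v+\phi_0+\phi_1v$ is solvable, with $\phi_i\in\mathbb C(x)$ and $\phi_{-1}\neq0$. Every irreducible curve of poles of $G$, other than $v=0$, is invariant. If $\phi_0/\phi_{-1}$ has a pole at $x_0$, one of these curves passes through $Q=(x_0,0)$.*

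*Proof.* The poles of $F$ other than $v=0$ are invariant vertical lines. Along any other non-invariant curve, a pole of $G$ gives $G_x+FG_v$ a pole of higher order than the remaining terms of (13), which is impossible.

Expanding (13) at $v=0$ gives

$$G=-\frac{3}{2v^2}+\frac{\phi_0}{\phi_{-1}}\,\frac1v+O(1).$$

If no other curve of poles met $Q$, then $v^2G$ would be regular there, and $\phi_0/\phi_{-1}$ would be regular at $x_0$. ∎

An invariant curve $P=0$ of a vector field $\mathcal X$ satisfies $\mathcal XP=KP$ for a polynomial cofactor $K$. As in [15], we restrict $K$ by its values at singular points. We need two standard local facts [16].

**(a)** At a singular point on an invariant line, suppose the eigenvalue along the line is nonzero. Call the ratio of the other eigenvalue to it the *exponent*. If the exponent is not a positive rational, at most one other invariant branch passes through the point, and it crosses the line transversally.

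**(b)** Suppose a curve without multiple components passes through a nondegenerate singular point with eigenvalues $\lambda_1,\lambda_2$. Then $K\in\{\lambda_1,\lambda_2,\lambda_1+\lambda_2\}$ there, unless the point is a node with rational ratio. At such a node, $K=n_1\lambda_1+n_2\lambda_2$ with $|\lambda_1|\le|\lambda_2|$, $n_1\in\{0,1\}$ and $n_2$ a nonnegative integer. In all cases, $|K|<|\lambda_1+\lambda_2|$ forces $K$ to be an eigenvalue.

## VI. Solvability with a second component

Put $v=u+\nu$ and $\delta=\nu^2-b^2$. System (5) reads

$$\gamma(y^2-1)\,v\,\frac{dv}{dy}=yv^2-(2\nu y+k)v+\delta y+k\nu .\tag{14}$$

### A. Arbitrary $1<\gamma<2$

Apply Lemma 1 with $x=y$ and $z=1/v$. Then $E=(y^2-1)^{-1/(2\gamma)}$ and

$$\omega_2=\frac{(2\nu y+k)E}{\gamma(y^2-1)},\qquad \omega_3=-\frac{(\delta y+k\nu)E^2}{\gamma(y^2-1)},\qquad \omega_4=0 .$$

The function $yE^j/(y^2-1)$ is exact. The function $E^j/(y^2-1)$ is exact only if

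$$(y^2-1)R'-(j/\gamma)\,yR=1$$

has a rational solution. Such an $R$ has no finite poles, and its odd part is also a solution. Comparing leading terms shows that $j/\gamma$ must be an odd integer. For $1<\gamma<2$ this fails for $j=1,2,3$.

Hence $\omega_2$ is not exact. Also $E^2$ is not rational, so Lemma 1(i) forces $\nu=0$. Then $W=-b^2E^2/2$, and $\omega_2W$ is a nonzero multiple of $E^3/(y^2-1)$. This contradicts Lemma 1(ii), so the model is never solvable.

### B. The particular case $\gamma=1$

Suppose that $\nu\ne0$ and that the model is solvable. System (5) is unchanged by $(y,u,\nu)\to(-y,-u,-\nu)$. It is also unchanged when $u,\nu,k,b$ and $1/\eta$ are rescaled by a common factor. We normalize $D=4$.

**Step 1: reduction to special parameters.** Apply Lemma 1 to (6). With $\beta=(k+2\nu)/4$ and $\chi=ku/A$,

$$E=(u-u_+)^{1+\beta}(u-u_-)^{1-\beta},\qquad \omega_2=-2(1+\chi)E',\qquad \omega_3=(1+\chi)(1+2\chi)(E^2)' .$$

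Modulo exact terms, $\omega_2\equiv2E\chi'$ and $\omega_3\equiv-(3+4\chi)E^2\chi'$.

Near $u=\infty$ use the coordinate $\zeta=k/\chi=u-k-b^2/u$. Integrating $d\ln E/d\zeta=2u(u+\nu)/[\zeta(u^2+b^2)]$ gives

$$\ln E=2\ln\zeta-\frac{2\nu}{\zeta}+\frac{k\nu+b^2}{\zeta^2}-\frac{2(k^2\nu-2\nu b^2+2kb^2)}{3\zeta^3}+\cdots .$$

Up to nonzero factors, the residues of $\omega_2$ and $\omega_3$ at infinity are the coefficients of $\zeta$ in $E$ and in $(3+4k/\zeta)E^2$. These are

$$-2\nu\qquad\text{and}\qquad 4\nu\,(k^2+2k\nu-8\nu^2-4b^2).$$

Put $\tilde\beta=(k-2\nu)/4$. Lemma 1 and the reflection symmetry now give both of the following:

$$\beta\in\mathbb Z\ \text{ or }\ 4b^2=(k+4\nu)(k-2\nu);\qquad\quad \tilde\beta\in\mathbb Z\ \text{ or }\ 4b^2=(k-4\nu)(k+2\nu).$$

The two equalities are incompatible, since $k\nu\neq0$. This leaves two cases.

*Case I: neither equality holds.* The integer $\beta+\tilde\beta=k/2$ lies in $(0,2)$. So $k=2$, $b^2=3$, $u_+=3$, $u_-=-1$, and $\nu$ is odd. By symmetry we may take $\nu=-1$ or $\nu\ge3$.

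For $\nu=-1$ we have $E=A$. The residues of $\omega_2$ and $\omega_3$ at $u_\pm$ are $-4u_\pm$ and $16u_\pm^2$. No single constant $c$ cancels both, which contradicts Lemma 1(i). Hence $\nu\ge3$.

*Case II: one equality holds, say the first.* Both of its factors are positive, so $0<\tilde\beta<3/2$ and therefore $\tilde\beta=1$. Together with $k^2+4b^2=16$, this gives

$$k=2\sqrt{21}-6,\qquad \nu=\sqrt{21}-5,\qquad b^2=6\sqrt{21}-26,\qquad \beta=\sqrt{21}-4 .$$

**Step 2: invariant curves.** Let $P(y,u)$ be an irreducible invariant polynomial other than $y\pm1$, of degree $d$ in $u$ and $j$ in $y$. We have $j\ge1$, because no line $u=\text{const}$ is invariant. The cofactor has the form

$$K=(K_1y+K_2)u+K_3y+K_4 .$$

The terms in $u^{d+1}$ show that the coefficient of $u^d$ in $P$ is proportional to $(y-1)^{n_+}(y+1)^{n_-}$, where $K_1\pm K_2=d+2n_\pm$. Restricting $\mathcal XP=KP$ to $y=\pm1$ shows that $P(\pm1,u)$ has degree $K_1\pm K_2$. This degree is at most $d$, so $n_\pm=0$. We may thus take $P$ monic in $u$.

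The same restrictions, and the top power of $y$, give

$$P(1,u)=(u-u_+)^{d-e}(u-u_-)^{e},\qquad P(-1,u)=(u+u_+)^{d-e'}(u+u_-)^{e'},$$

$$P=\text{const}\cdot y^j(u-b)^{i_+}(u+b)^{i_-}+O(y^{j-1}),$$

with nonnegative integer powers. Comparing the values of $K$ obtained from these three formulas yields

$$j+i_++i_-=d,\qquad j\nu+(i_+-i_-)b=K_3=2(e'-e).\tag{15}$$

In Case II the exponents $1\pm\beta$ on $y=1$ are irrational, so $d\le2$ by (a). Equation (15) then requires one of $\nu$, $2\nu$, $\nu\pm b$ to be an even integer. But $\nu$ is irrational, $0<\nu+b<1$ and $-2<\nu-b<-1$. So no such curve exists.

In Case I the exponents $-\frac12\mp\nu/(2\sqrt3)$ on $y=\infty$ are irrational, so $i_\pm\le1$. Since $b$ is irrational, (15) gives $i_+=i_-=i$ and

$$(\nu-2)d=2i\nu-2(e+d-e').$$

Thus $i=1$ and $(\nu-2)j=4-2(e+d-e')$. As $\nu$ is odd, this forces $\nu=3$.

For $\nu=3$ every such curve contains the unique branch through $(y,u)=(\infty,\sqrt3)$, so there is at most one. Substitution shows that

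$$P=2y^2(u^2-3)-2y(u^3-3u^2-u+7)+u^4-6u^3+10u^2-2u-7\tag{16}$$

is invariant, with $K=4yu+6y-6$. It satisfies $P(1,u)=(u-3)^3(u+1)$ and $P(-1,u)=(u-1)^4$. The simple root shows that $P$ is not a proper power, so it is that curve.

**Step 3: the poles of $G$.** Apply Lemma 2 to (14). The ratio $\phi_0/\phi_{-1}=-(2\nu y+k)/(\delta y+k\nu)$ has a pole at $y_0=-k\nu/\delta$.

In Case I with $\nu\ge5$ we have $-1<y_0<0$. No invariant curve passes through $Q$, a contradiction.

In Case II, and in Case I with $\nu=3$, we have $y_0=-1$. The curve (16) misses $Q$, so in both cases $G$ has a pole along $y=-1$.

If $G$ has a pole of order $n\geq1$ along $y=1$ or $y=-1$, then (13) shows that its leading coefficient is a nonzero multiple of, respectively,

$$\frac{v^2E^n}{A^2}\qquad\text{or}\qquad \frac{v^2}{B^2}\exp\Big(n\int\frac{2v}{B}\,du\Big).\tag{17}$$

The second expression behaves like $v^{2n-2}$ at infinity. The denominator of $G$ is a polynomial in $y$ times a polynomial monic in $v$. Hence the expansion of $G$ at $v=\infty$ starts with a term $G_J(y)v^J$ with $J\ge0$. Equation (13) gives $G_J\propto(y^2-1)^{-(J+2)/2}$, so $G$ has a pole along $y=1$ as well.

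In Case II this is impossible, because the first expression in (17) is not rational.

For $\nu=3$, that expression has a pole of order $n+2\ge3$ at $u=-1$, which is a simple root of $P(1,u)$. So $G$ has a pole of some order $M\ge3$ along (16). On a branch $u_1(y)$ of this curve write $G=h(y)(u-u_1)^{-M}+\cdots$, with $h$ algebraic. Equation (13) gives $h'/h=(M-2)F_u$.

On the branch with $u_1\to\sqrt3$ as $y\to\infty$, we have $yF_u\to\sqrt3-1$. Thus $h$ grows with an irrational power of $y$, which an algebraic function cannot do. This completes the proof of Theorem 1. ∎

## VII. One component with arbitrary $s$

Put $v=1+u$. For $m=0$, system (4) is a Riccati equation with constant coefficients. The other two cases of Theorem 2 have $b=1$, and the reductions found for stiff matter in [7,8] carry over.

- For $m=1$, the variable $w=\frac12\sqrt{r(r-2v)}$ obeys $dw/dN=-w$. Hence $w\,dr/dw=r^2/2-2w^2$.
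- For $m=-2$, put $\varrho=\sqrt r$ and $w=(v+r-2)/\varrho$. Then $dw/dN=\varrho$ and $d\varrho/dw=2+w\varrho-\varrho^2$.

Both are Riccati equations, so these cases are solvable.

For positive integer $m$, system (4) is equivalent to a polynomial Liénard equation, a class whose Liouvillian integrability was studied by Demina [17]. The following argument covers every real $m$ and also allows Riccati first integrals. Assume from now on that $m\ne0$ and that the model is solvable.

**Step 1: the line at infinity.** Put $x=u/r$, $z=1/r$ and $\ell=(1+m)x-1$. Then

$$\frac{dz}{dx}=\frac{mz(x+z)}{x\ell+mxz-b^2z^2},$$

$$f_1=\frac m\ell,\qquad f_2=\frac{m}{x\ell}-\frac{m^2}{\ell^2},\qquad f_3=\frac{m(b^2-m)}{x\ell^2}+\frac{m^3}{\ell^3}.$$

With $E(0)=1$, we have $E=(-\ell)^{m/(1+m)}$, or $E=e^x$ if $m=-1$. The residues of $\omega_2$ and $\omega_3$ at $x=0$ are $-m$ and $m(b^2-m)$. By Lemma 1, either $b^2=m$ or $E$ is rational.

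If $b^2=m\ne1$, then $E^2$ is not rational, and

$$W=-\frac{m^3E^2}{2\ell^2},\qquad f_4=\frac{m^2}{x^2\ell^2}-\frac{m^3}{x\ell^3}-\frac{m^4}{\ell^4}.$$

The residue of $\omega_2W-\omega_4$ at $x=0$ is $m^2(m^2-4)/2$, so $m=2$.

Apart from $m=b=1$, we are left with $(m,b)=(2,\sqrt2)$ and with the exponents for which $E$ is rational:

$$\mu:=-m=1-\frac1j,\qquad j\in\mathbb Z\setminus\{0,1\}.\tag{18}$$

In (18), $\frac12\le\mu\le2$ and $\mu\ne1$.

**Step 2: the line $r=0$.** For the exponents (18), take $x=u$, $z=r$ and $A_0=u^2-b^2$. Then

$$E=(u-b)^{\alpha_+}(u+b)^{\alpha_-},\qquad \alpha_\pm=\frac\mu2\Big(1\pm\frac1b\Big),$$

$$\omega_2=\frac{u}{A_0}E'\equiv\frac{(u^2+b^2)E}{A_0^2},\qquad \omega_3=\frac{u^2}{2A_0^2}(E^2)'\equiv\frac{u(u^2+b^2)E^2}{A_0^3}.\tag{19}$$

If $b=1$, then $E=(u-1)^\mu$. The residues of $\omega_2$ and $\omega_3$ at $u=-1$ are nonzero multiples of $\mu$ and $\mu(2\mu+1)$. Lemma 1 forces $E$ to be rational, so $\mu=2$. This is the case $m=-2$ above.

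It remains to exclude $b\ne1$.

**Step 3: an invariant curve.** For $dv/dr$ we have $\phi_0/\phi_{-1}=-(r+2)/(r+1-b^2)$. By Lemma 2, an irreducible invariant curve $P=0$, different from $r=0$, passes through the point $Q$ where $r=b^2-1$ and $u=-1$.

Let $P$ have degree $d$ and homogeneous parts $P_d,P_{d-1},\dots$. The quadratic part of (4) is $\mathcal X_2=u(u-r)\partial_u-mur\partial_r$. Since $P_d$ is invariant under $\mathcal X_2$,

$$P_d\propto u^{n}r^{i}\,[(1+m)u-r]^{l},\qquad K=(n+l-mi)u-nr+K_0 .$$

The exponent at $x=0$ on the line at infinity is zero, so $n\le1$ by (a). Also $i+l\ge1$, because no line $u=\text{const}$ is invariant.

With $h=P_{d-1}/P_d$, the terms of degree $d$ in $\mathcal XP=KP$ give

$$\mathcal X_2h=K_0+mr\,\partial_r\ln P_d .$$

The right side is regular on $u=0$, and a pole of $h$ there would produce a pole of $\mathcal X_2h$. So $h$ is regular there and $\mathcal X_2h$ vanishes there. This gives $K_0=-m(i+l)$.

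Finally, $P(0,u)\propto(u-b)^{e_+}(u+b)^{e_-}$. Comparing cofactors on $r=0$ gives

$$e_++e_-=n+l-mi,\qquad (e_+-e_-)\,b=-m(i+l).\tag{20}$$

Hence $b$ is rational, which excludes $(m,b)=(2,\sqrt2)$.

If $i>0$, then $P(0,u)$ has degree less than $d$, and (20) gives $\mu<1$. So in every case $\mu i\le i$, and

$$\frac\mu b=\frac{e_+-e_-}{i+l}\le1+\frac1{i+l}\le2 .\tag{21}$$

Since $b\ne1$, it follows that $\alpha_+<2$. Then $E$ is not rational, since that would require $\mu=2$ and an integer $\alpha_+=1+1/b$.

Next, $2\alpha_+=3$ only for $(\mu,b)=(2,2)$. Indeed, $\mu/b=3-\mu$ contradicts (21) if $\mu<1$. If $\mu=1+1/j'$ with $j'\ge2$, it forces $1/l+1/j'=1$, so that $j'=2$ and $b=1$.

**Step 4: exactness in (19).** Suppose $\omega_2$ is exact. Since $\alpha_\pm<2$, comparing orders at $\pm b$ and at infinity shows that the reduced form in (19) has a primitive $LE/A_0$, where $L$ is a polynomial of degree at most $1$. Then

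$$A_0L'+[\mu(u+1)-2u]L=u^2+b^2 .$$

This linear system requires $(2-\mu)b^2=\mu$, that is, $(j+1)b^2=j-1$. No rational $b>0$ satisfies this, because $j^2-1$ is not a nonzero square. So $\omega_2$ is not exact, and by Lemma 1, $\omega_3$ is exact.

For $(\mu,b)=(2,2)$ we have $\omega_3\equiv u(u^2+4)/(u+2)^2$, whose residue is $16$. This case is therefore excluded.

In the other cases $2\alpha_\pm$ is not an integer greater than $2$. If $\mu>1/2$, the primitive is then $LE^2/A_0^2$ with $\deg L\le2$, and

$$A_0L'+[2\mu(u+1)-4u]L=u(u^2+b^2).$$

This system requires $\mu\ne3/2$ and $(1+\mu-\mu^2)b^2=\mu^2$, that is,

$$b^2=\frac{(j-1)^2}{j^2+j-1}.$$

But $j^2+j-1$ is a square only for $j=1$ and $j=-2$, and $j=-2$ gives $\mu=3/2$. Hence $\mu=1/2$.

**Step 5: $\mu=1/2$.** The exponent at $\ell=0$ on the line at infinity is $-1$, so $l\le1$ by (a). At $Q$ the cofactor is $K=-l/2-nb^2$, and the eigenvalues solve

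$$\lambda^2+(1+b^2)\lambda+\tfrac12(1-b^2)=0 .$$

Since $|K|<1+b^2$, fact (b) shows that $K$ is an eigenvalue. The four choices of $(n,l)$ give $b^2\in\{1,\frac13,\frac14\}$. As $b$ is rational and different from $1$, we have $b=1/2$.

For this value put $x=2r$, $z=x-u+\frac12$ and $\sigma=x+\frac32$. Then

$$\frac{dz}{dx}=\frac{2z}{x}\Big(1-\frac{1}{2(\sigma-z)}\Big),\qquad E=x^{4/3}\sigma^{2/3},$$

$$\omega_2=-x^{1/3}\sigma^{-4/3},\qquad \omega_3=-x^{5/3}\sigma^{-5/3}.$$

Both $\omega_2$ and $\omega_3$ have nonzero residues at infinity, and $E$ is not rational. This contradicts Lemma 1 and completes the proof of Theorem 2. ∎

## VIII. Conclusions

The dust solution of [3] extends to a universe that also contains inviscid dust, because the dynamics reduce to the linear equation (8). The extended family contains the solution (12), which combines an Einstein–de Sitter era, a single transition to acceleration and positive entropy production throughout. Equation (7) is an elementary solution with a cosmological constant.

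Theorems 1 and 2 show where this kind of integration ends. For $s=1/2$, no choice of $\gamma$, $\epsilon$ and $\xi_0$ makes the model solvable with a cosmological constant, curvature or radiation. For one fluid, the only solvable cases besides $s=1/2$ are $s=\frac12-\frac1{2\gamma}$ and $s=\frac12+\frac1\gamma$, both with $c_b^2=1/2$.

The theorems concern general solutions. They do not exclude series expansions or particular solutions such as (7), and they do not cover a second component with $s\ne1/2$. Our analysis is confined to the homogeneous background. Acceleration by viscosity alone still needs $\epsilon>1/18$ and, as in [3], uses the IS equations far from equilibrium.
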